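\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Holomorphic maps between configuration spaces of the plane]{Holomorphic maps between configuration spaces of the plane: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that for $n\ge 5$, every holomorphic map $\Conf_n(\C)\to\Conf_m(\C)$ is an affine twist of the identity or of a root map. Chen and Salter proved this for $m\le 2n$, and De Pool, Huxford, Minahan and Schillewaert removed the bound on $m$. Both proofs rest on a classification of homomorphisms between braid groups together with Teichm\"uller theory. Ours covers every $m$ and needs neither. We regard the $m$ points as the roots of a polynomial and determine how they can collide.
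\end{abstract}

\maketitle

\section{Introduction}

Write $\PConf_n(\C)\subset\C^n$ for the complement of the diagonals, and $\Conf_n(\C)$ for its quotient by the symmetric group. A holomorphic map $h:\Conf_n(\C)\to\Conf_m(\C)$ is a rule that produces $m$ distinct points of the plane from $n$ given ones. This paper concerns the classification of such rules.

One can always move the output by an affine transformation depending on the input. If $\alpha$ is a holomorphic map from $\Conf_n(\C)$ to the affine group $\Aff$ of $\C$, the map $x\mapsto\alpha(x)(h(x))$ is called an \emph{affine twist} of $h$. We prove the following.

\begin{itemize}
\item \textbf{Theorem \ref{main}}: \emph{For $n\ge5$ and any $m\geq 1$, every holomorphic map $\Conf_n(\C)\to\Conf_m(\C)$ is an affine twist of the identity or of a root map (defined in Section \ref{section:main}).}
\end{itemize}

The statement is known, and our contribution is the proof. It uses the theorems of Picard, the extension theorems of Riemann and Hartogs, Puiseux expansions, and the fact that $H_1(\Conf_n(\C);\Z)\cong\Z$.

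\para{Prior Results}
The case $m=n$ is due to Lin \cite[Theorem 1.4]{Lin}. The range $m\le 2n$ is the main theorem of Chen--Salter \cite[Theorem 3.1]{CS}. They start from the Chen--Kordek--Margalit classification of homomorphisms $B_n\to B_m$ of braid groups in that range \cite{CKM}. They then pass from homomorphisms to maps using theorems of Daskalopoulos--Wentworth \cite{DW} and Imayoshi--Shiga \cite{IS}. They also reduce the case of arbitrary $m$ to a conjecture on braid groups. De Pool--Huxford--Minahan--Schillewaert \cite[Theorems A and B]{DHMS} proved that conjecture, and so obtained the theorem for all $m$. Our argument is independent of these results and does not recover their group-theoretic content. The hypothesis $n\ge5$ cannot be dropped, because of Ferrari's map $\Conf_4(\C)\to\Conf_3(\C)$; see \cite{HS} for $n,m\in\{3,4\}$.

Several ingredients below have precedents. Picard's theorems are applied to ratios of differences in \cite{Lin} and \cite{CS}. Lemma \ref{corner} is a form of the Jung--Abhyankar theorem (see \cite{PR}), combined with a standard ordering property of monomials \cite[Lemma 4.7]{BM}; compare the tree of roots in \cite{GG}. Our ``blocks'' are analytic counterparts of the reduction curves of the image of a half-twist, which are studied in \cite{CKM} and \cite{DHMS}. In particular, our use of a largest block parallels the use of maximal curves in \cite{DHMS}.

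\para{Proof Strategy}
After rescaling, the points $y_1,\dots,y_m$ of $h(x)$ are algebraic functions of $x_1,\dots,x_n$, homogeneous of some degree $d\ge0$. If $d=0$ we get a root map, so suppose $d>0$. On the hyperplane $x_1=x_2$, the $y_a$ come together in groups, which we call blocks. The basic observation is that the blocks for $x_1=x_2$ and those for $x_3=x_4$ are nested or disjoint. A largest block therefore cannot grow when $x_3$ meets $x_4$. Sending a fifth point to infinity, we deduce that the largest block is unique. Its differences with the remaining blocks turn out to be monomials. This forces $d=1$ and leaves exactly one further block for each of $x_3,\dots,x_n$. The degree of the discriminant then gives $m=n$.

\section{Background}

Throughout this section $h:\Conf_n(\C)\to\Conf_m(\C)$ is holomorphic and $m\ge2$. Functions on $\Conf_n(\C)$ are viewed as symmetric functions of $x=(x_1,\dots,x_n)$, and $\Delta=\prod_{i\ne j}(x_i-x_j)$. By the discriminant of a polynomial we mean the analogous product formed from its roots.

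\subsection{From holomorphic maps to polynomials}

\begin{lem}[Normalization]\label{normal}
After an affine twist of $h$, the polynomial $P(t)=\prod_{y\in h(x)}(t-y)$ has the form $t^m+\sum_{j=2}^m P_j\,t^{m-j}$, and its discriminant is an integer power of $\Delta$. There is a rational number $d_0$ such that each nonzero $P_j$ is translation invariant and homogeneous of degree $jd_0$. Moreover $P_j=\Delta^{\nu_j}q_j$, where $\nu_j\in\Z$ and $q_j$ is a symmetric polynomial that is not identically zero on $x_1=x_2$.
\end{lem}

\begin{proof}
Translate $h(x)$ so that its barycenter is $0$, and put $M=m(m-1)$. The group $H_1(\Conf_n(\C);\Z)$ is generated by a half-twist, along which $\Delta$ has winding number $1$. So the discriminant of $P$, which has no zeros, equals $\Delta^\kappa\exp(f)$ with $\kappa\in\Z$ and $f$ holomorphic. Twisting by $\exp(-f/M)$ makes it $\Delta^\kappa$.

Consider the ratios $(y-y')/(y-y'')$ formed from three distinct points of $h(x)$. They are finitely-valued holomorphic functions omitting $0$ and $1$. Since the barycenter is $0$, the function $P_j^M/\Delta^{\kappa j}$ is a polynomial in these ratios. By the little Picard theorem, the ratios are constant along the entire curves $z\mapsto (x_1+z,\dots,x_n+z)$ and $z\mapsto e^zx$. Hence $P_j$ is translation invariant and homogeneous of degree $jd_0$, where $d_0=\kappa n(n-1)/M$.

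Now vary one $x_i$ and fix the others. By the great Picard theorem, the ratios are meromorphic on a finite cover of a disk about each puncture of this line, including $\infty$. So $P_j$ is a rational function of $x_i$. It follows that, for each $i$, the zero sets of the countably many functions $\partial_i^{L'}(\Delta^LP_j)$ cover $\PConf_n(\C)$. By Baire's theorem one of these functions vanishes identically. Thus $\Delta^LP_j$ is a polynomial for large $L$. Finally, a symmetric polynomial vanishing on $x_1=x_2$ is divisible by $\Delta$.
\end{proof}

Let $\gamma$ be the least of the numbers $\nu_j/j$ with $P_j\neq0$, and set $q_j=0$ when $P_j=0$. From now on $y_1,\dots,y_m$ denote the points of $h(x)$ \emph{divided by $\Delta^\gamma$}. They are the roots of
\begin{equation}\label{rescaled}
t^m+\sum_j\Delta^{\nu_j-j\gamma}q_j\,t^{m-j}.
\end{equation}
Analytic continuation around a loop permutes the $y_a$ and multiplies them by a common root of unity, whose order divides the denominator of $\gamma$. The exponents of $\Delta$ in \eqref{rescaled} are nonnegative. So the $y_a$ are homogeneous of degree $d:=d_0-\gamma n(n-1)\ge0$, and
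\begin{equation}\label{bound}
|y_a|\le C\|x\|^d,\qquad \prod_{a\ne b}(y_a-y_b)\ \text{ is a rational power of }\Delta.
\end{equation}

We call the hyperplanes $D_{ij}=\{x_i=x_j\}$ \emph{walls}. On every wall, \eqref{rescaled} agrees with
\[
Q(t)=t^m+\sum_{\nu_j=j\gamma}q_j\,t^{m-j},
\]
whose coefficients are symmetric polynomials. The restriction of $Q$ to a wall is not $t^m$, and its roots sum to zero. It therefore has at least two distinct roots.

\subsection{Collisions of roots}

A \emph{corner} is a point of $(\CP^1)^n-\PConf_n(\C)$ at which no three coordinates are equal and at most one is infinite. Near a corner, the complement of $\PConf_n(\C)$ is a normal crossings divisor. Its components are given by the local coordinates $x_i-x_j$, one for each wall through the corner, and by $1/x_l$ if $x_l=\infty$ there.

\begin{lem}\label{corner}
Near a corner, after extracting suitable roots of these coordinates, the $y_a$ are single-valued, and for $a\neq b$,
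\begin{equation}\label{monomial}
y_a-y_b=(\text{holomorphic unit})\cdot x_l^{\,g_l(a,b)}\prod (x_i-x_j)^{r_{ij}(a,b)}
\end{equation}
with rational exponents $r_{ij}(a,b)\ge0$ and $g_l(a,b)\le d$. The product runs over the walls through the corner, and the power of $x_l$ appears only if $x_l=\infty$. For distinct $a,b,b'$, one of $y_a-y_b$ and $y_a-y_{b'}$ divides the other.
\end{lem}

\begin{proof}
The monodromy is finite, so extracting roots makes it trivial. By \eqref{bound}, the functions $y_a$ (or $x_l^{-d}y_a$, if $x_l=\infty$) are bounded, and so extend holomorphically to a polydisk. The product of their differences is a monomial times a unit. Hence so is each difference.

For the last assertion, divide $y_a-y_b$ and $y_a-y_{b'}$ by their greatest common monomial factor. This gives $\mu v$ and $\mu'v'$, with $v,v'$ units and $\mu,\mu'$ coprime monomials. If neither monomial is $1$, then $\mu v-\mu'v'$ vanishes at the corner but is divisible by no coordinate. This contradicts \eqref{monomial} for $y_{b'}-y_b$.
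\end{proof}

At a corner on $D_{ij}$, the condition $r_{ij}(a,b)>0$ says that $y_a=y_b$ on $D_{ij}$. It partitions $\{1,\dots,m\}$ into the \emph{blocks} of $D_{ij}$. The blocks correspond to the distinct roots of $Q|_{D_{ij}}$, viewed as algebraic functions, and the size of a block is the multiplicity of its root. At a corner with $x_l=\infty$, the condition $g_l(a,b)\le0$ says that $y_a-y_b$ is bounded. It partitions $\{1,\dots,m\}$ into \emph{bounded classes}. The exponents and partitions are preserved by analytic continuation along the corresponding divisors. By symmetry, whatever we prove about them remains true after permuting the $x_i$.

For example, if $h$ is the identity, the blocks of $D_{12}$ are $\{1,2\},\{3\},\dots,\{n\}$. The bounded classes at $x_n=\infty$ are $\{1,\dots,n-1\}$ and $\{n\}$.

\begin{lem}[Nesting]\label{nest}
At a corner, any two sets, each of which is a block or a bounded class, are nested or disjoint. At a finite corner, the \emph{cluster} of $a$, meaning the set of $b$ with $y_b=y_a$ at that point, is a block of one of the walls through it.
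\end{lem}

\begin{proof}
Suppose that $K$ and $K'$ are neither nested nor disjoint. Pick $a\in K\cap K'$, $b\in K-K'$ and $b'\in K'-K$. Then $y_a-y_b$ has higher order than $y_a-y_{b'}$ along the divisor defining $K$, and lower order along the divisor defining $K'$. This contradicts Lemma \ref{corner}. By \eqref{monomial}, the cluster of $a$ is the union of the blocks containing $a$, and these are nested.
\end{proof}

\section{Classification of the maps: Theorem \ref{main}}\label{section:main}

\para{Root maps}
Fix an integer $p\ge1$, a finite set $Z\subset\C^*$, and a holomorphic function $\lambda:\Conf_n(\C)\to\C^*$. Send $x$ to the set of all $p^{th}$ roots of the elements of $\lambda(x)Z$, with or without the additional point $0$. Following \cite{CS}, we call this a \emph{root map}. Constant maps are the case $p=1$, $\lambda=1$.

\begin{thm}\label{main}
Let $n\ge5$ and $m\geq 1$, and let $h:\Conf_n(\C)\to\Conf_m(\C)$ be holomorphic. Then either $m=n$ and $h$ is an affine twist of the identity, or $h$ is an affine twist of a root map.
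\end{thm}

If $m=1$, then $h$ is a twist of the constant map $0$. So let $m\ge2$, and normalize $h$ as in Lemma \ref{normal}. We separate the cases $d=0$ and $d>0$.

\subsection{The case $d=0$}
Each nonzero coefficient of \eqref{rescaled} has degree zero, so $\nu_j=j\gamma$ and $q_j$ is constant. Write $\gamma=\nu/p$ in lowest terms. Only indices $j$ divisible by $p$ occur, and so
\[
P(t)=t^m+\sum_j q_j\Delta^{j\nu/p}\,t^{m-j}=t^\epsilon\prod_{i}(t^p-z_i\Delta^\nu)
\]
for some constants $z_i\in\C^*$. Since $P$ has simple roots, $\epsilon\le1$ and the $z_i$ are distinct. Thus $h$ is a root map.

\subsection{The case $d>0$: the largest block}
Let $D=D_{12}$, and write $u$ for the common value of $x_1$ and $x_2$ on $D$. Let $D^\circ\subset D$ be the set of points on no other wall, and put
\[
T=\{x\in D: x_j\ne u\text{ for all }j\ge3\}.
\]
By \eqref{monomial}, distinct roots of $Q|_D$ are holomorphic over $D^\circ$ and never meet there.

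Let $k<m$ be the largest size of a block. Let $F$ be the product of the monic irreducible factors that occur in $Q|_D$ with exponent $k$. Its roots are those of the blocks of size $k$, and its coefficients are polynomials on $D$, symmetric in $x_3,\dots,x_n$. Define $T'$ and $F'$ in the same way for the wall $D_{34}$.

\begin{claim}\label{isolated}
At every point of $T$, each root of $F$ has multiplicity exactly $k$ as a root of $Q$. In particular, over $T$ the roots of $F$ are holomorphic, and they meet neither one another nor any other root of $Q|_D$.
\end{claim}

\begin{proof}
We must show that the resultant of $F$ and $\partial_t^kQ$, a polynomial on $D$, has no zero in $T$. A point of $T$ on at most two walls is a corner. By Lemma \ref{nest} its clusters have size at most $k$, so the resultant is nonzero there. The remaining points of $T$ have codimension two, so they cannot contain a hypersurface.
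\end{proof}

A \emph{coordinate line} in $D$ is a line on which one $x_j$, $j\ge3$, varies, while $u$ and the other coordinates stay fixed and distinct.

\begin{claim}\label{mono}
Let $\xi$ be a root of $F$, let $\eta\ne\xi$ be a root of $Q|_D$, and put $f=\eta-\xi$. Suppose that on every coordinate line, every branch of $f$ has bounded derivative near the points $x_j=x_i$, $i\ge3$. Then
\[
f=c\prod_{j\ge3}(x_j-u)^{e_j},\qquad c\ne0,\quad e_j\ge0,\quad \sum e_j=d .
\]
\end{claim}

\begin{proof}
On a coordinate line, $(x_j-u)\,\partial_jf/f$ is a meromorphic function on a compact Riemann surface covering the line. It is finite over $T$, by the hypothesis and Claim \ref{isolated}. It is finite over $x_j=u$ and $x_j=\infty$, as one sees from the Puiseux expansions of $f$. So it is a constant $e_j$, namely the order of $f$ at $x_j=u$. This is a nonnegative rational number that depends continuously on the other variables, so it is independent of them. Since $f$ is translation invariant and homogeneous of degree $d$, integration gives the claim.
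\end{proof}

The next claim is where a fifth point is needed.

\begin{claim}\label{gap}
At some corner of $D$ with $x_n=\infty$, there is a block $A$ of $D$, of size $k$, that lies in a bounded class $B$. Moreover $g_n(a,b)=d$ for all $a\in A$ and $b\notin B$.
\end{claim}

\begin{proof}
Let $\ell$ be a line on which $x_1=x_2=0$ and $x_3=x_4=1$, the coordinates $x_5,\dots,x_{n-1}$ are fixed distinct numbers different from $0$ and $1$, and $x_n$ varies. Then $\ell\subset T\cup T'$. View the roots of $Q|_\ell$ as meromorphic functions on a compact Riemann surface covering $\ell\cup\{\infty\}$. Choose roots $\xi$ of $F|_\ell$ and $\xi'$ of $F'|_\ell$. By Claim \ref{isolated}, $\xi$ meets no other root over $T$, and $\xi'$ meets no other root over $T'$. If $\xi'\ne\xi$, put $\eta=\xi'$. If $\xi'=\xi$, let $\eta$ be any other root; one exists because $k<m$. In both cases $\xi-\eta$ has no zero over $\ell$. So it cannot have a pole at every point over $\infty$.

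Expand at a point over $\infty$ where $\xi-\eta$ is finite. At the corner $x_n=\infty$ of $\ell$, we get $\xi=y_a|_\ell$ and $\eta=y_{b}|_\ell$, where $a$ lies in a block $A$ of $D$ of size $k$ and $b\notin A$. By \eqref{monomial}, $g_n(a,b)\le0$. So the bounded class $B$ of $a$ is not contained in $A$. By Lemma \ref{nest} it contains $A$, and hence $|B|>k$.

Now let $a\in A$ and $b\notin B$, and suppose that $g=g_n(a,b)<d$. The leading coefficient
\[
\psi=\lim_{x_n\to\infty}x_n^{-g}(y_a-y_b)
\]
continues to a finitely-valued, nowhere zero holomorphic function on $\PConf_{n-1}(\C)$, homogeneous of degree $d-g>0$. By \eqref{monomial}, its branches are bounded near general points of the diagonals. The product of the branches therefore extends to an entire function, homogeneous of positive degree. This function has zeros, so it vanishes along some diagonal $x_i=x_j$. Thus we can continue along $x_n=\infty$ to a corner where $r_{ij}(a,b)>0$. There the block of $D_{ij}$ containing $a$ also contains $b\notin B$. By Lemma \ref{nest} it contains $B$, which is impossible since $|B|>k$.
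\end{proof}

\begin{claim}\label{unique}
There is only one block of $D$ of size $k$, and $\gamma$ and $d$ are integers.
\end{claim}

\begin{proof}
Let $\xi$ be the root of the block $A$ from Claim \ref{gap}, and suppose that $F$ has a second root $\eta$. Both are holomorphic over $T$, so Claim \ref{mono} applies to $\eta-\xi$. Continue them in $T$ to the point $(0,0,1,\dots,1)$. Permutations of $x_3,\dots,x_n$ fix this point and preserve $F$, whose roots are distinct there. So they fix the germs of $\xi$ and $\eta$, and every $e_j$ equals $d/(n-2)$. But $e_n=g_n(a,b)$ for $a\in A$ and $b$ in the block of $\eta$. By Claim \ref{gap}, this number is either $d$ or nonpositive, a contradiction. Hence $F=t-\xi$, and $\xi$ is a polynomial on $D$.

Suppose that $\xi=0$. By Claim \ref{isolated}, the coefficient $q$ of $t^k$ in $Q$ has no zero on $T\cup T'$. The polynomial $q|_D$ is homogeneous of degree $(m-k)d>0$. So it vanishes on one of the hyperplanes $x_j=u$, and by symmetry on all of them. In particular $q$ vanishes at the point $x_n=0$ of the line $\ell$ above. This point lies in $T'$, a contradiction.

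So $\xi\ne0$, and $d=\deg\xi$ is an integer. If $p$ is the denominator of $\gamma$, then the roots of $Q|_D$, with their multiplicities, are invariant under multiplication by $p^{th}$ roots of unity. Since $\xi\neq0$ is the only root of multiplicity $k$, we have $p=1$.
\end{proof}

\subsection{The case $d>0$: the remaining blocks}
Twisting by $\Delta^{-\gamma}$, we may now assume that $\gamma=0$. Then $P$ has polynomial coefficients, its roots are the $y_a$, and $P|_D=Q|_D$. Write $A$ for the unique largest block of $D$ and $\xi$ for its root. By continuation and symmetry, Claim \ref{gap} gives the following at every corner of $D$ with $x_j=\infty$, $j\ge3$:
\begin{equation}\label{growth}
A\text{ lies in a bounded class, and }g_j(a,b)=d\text{ for }a\in A\text{ and }b\text{ outside that class.}
\end{equation}

Call a block of $D_{ij}$ \emph{tight} if $r_{ij}(a,b)\ge1$ for all distinct $a,b$ in it. We will verify tightness by counting degrees.

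\begin{claim}\label{count}
Let $K$ be a block of $D$ whose root is a polynomial. Let $\beta\ge0$ and $G_3,\dots,G_n$ be integers such that $r_{34}(a,b)\ge\beta$ and $g_j(a,b)\le G_j$ for all distinct $a,b\in K$, at all corners of $D$ where these exponents are defined. Then $r_{12}(a,b)\ge d+\beta-\sum_j G_j$ for all distinct $a,b\in K$.
\end{claim}

\begin{proof}
Fix a value $r$ of $r_{12}$ on $K$. Form the product of $y_a-y_b$ over the ordered pairs in $K$ with $r_{12}(a,b)=r$, and let $L$ be the number of these pairs. Since the root of $K$ is single-valued, this product is single-valued and holomorphic near $D^\circ$. Let $\phi\neq0$ be its leading coefficient in powers of $x_1-x_2$. It is homogeneous of degree $L(d-r)$.

By \eqref{monomial}, $\phi$ is bounded near general points of $D\cap D_{ij}$ for $i,j\ge3$, so it extends holomorphically to $T$. Again by \eqref{monomial}, it is divisible by $(x_3-x_4)^{L\beta}$, and it is $O(|x_j|^{LG_j})$ as $x_j\to\infty$. Set $u=0$, and expand $\phi/(x_3-x_4)^{L\beta}$ in a Laurent series on $(\C^*)^{n-2}$. A nonzero term has total degree $L(d-r-\beta)$. Its degree in $x_j$ is at most $L(G_j-\beta)$ for $j=3,4$, and at most $LG_j$ for $j\geq 5$. Hence $d-r-\beta\le\sum G_j-2\beta$.
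\end{proof}

By \eqref{growth}, we can apply this to $A$ with $\beta=0$ and all $G_j=0$. Since $d\ge1$, the block $A$ is tight.

\begin{claim}\label{position}
Let $K\ne A$ be a block of $D$, and suppose that all blocks of greater size are tight. Then $d=1$, and the root of $K$ is $\xi+c(x_j-u)$ for some $j\ge3$ and some constant $c\ne0$.
\end{claim}

\begin{proof}
Let $\eta$ be the root of $K$. We check the hypothesis of Claim \ref{mono}. Continue $K$ to a point $x_j=x_i$ of a coordinate line, with $i\geq 3$. This point is a corner; let $K'\supset K$ be the cluster containing $K$. The mean of the $y_b$, $b\in K'$, is holomorphic near the corner, because the coefficients of $P$ are. If $K'=K$, then $\eta$ is the restriction of this mean to $D$. Otherwise, by Lemma \ref{nest}, $K'$ is a block of $D_{ij}$ larger than $K$. It is then tight, so $\eta$ differs from the mean by $O(|x_j-x_i|)$. In either case the Puiseux expansion of $\eta$ in $x_j-x_i$ has no exponent strictly between $0$ and $1$, and its derivative is bounded.

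So $\eta-\xi=c\prod(x_j-u)^{e_j}$ with $e_j\geq0$ and $\sum e_j=d$. By \eqref{growth}, each $e_j$ is $0$ or $d$. Hence $\eta=\xi+c(x_j-u)^d$ for one $j$. By symmetry, $\xi+c(x_3-u)^d$ and $\xi+c(x_4-u)^d$ are both roots of $P|_D$. If $d\ge2$ they meet over $D^\circ$, which is impossible.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Let $k'\geq1$ be the largest size of a block other than $A$. By Claim \ref{position} and symmetry, $d=1$ and there are blocks $K_3,\dots,K_n$ of size $k'$ with roots $\xi+c(x_j-u)$.

At a corner on $D\cap D_{34}$, the blocks $K_3$ and $K_4$ lie in a single cluster. By Lemma \ref{nest} this cluster is a block of $D_{34}$. Its size is at least $2k'$, so it is the largest block of $D_{34}$, which is tight. Therefore
\[
k\ge2k',\qquad\text{and}\qquad r_{34}\ge1\text{ on }K_3 .
\]
For $j\ge4$, the difference $c(x_3-u)$ between the roots of $K_3$ and $A$ stays bounded as $x_j\to\infty$. So $K_3$ lies in the bounded class of $A$. We can thus apply Claim \ref{count} to $K_3$ with $\beta=1$, $G_3=d=1$ and $G_j=0$ for $j\ge4$. It follows that $K_3$ is tight, and by symmetry so is every $K_j$.

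There are no other blocks. Indeed, Claim \ref{position} would apply to a largest one among them, and its root would be $\xi+c'(x_j-u)$ with $c'\ne0,c$. This root would meet the root of $K_i$, $i\ne j$, over $D^\circ$.

Consequently $m=k+(n-2)k'\le nk/2$. The discriminant of $P$ is a nonzero polynomial of degree $m(m-1)$. Since $A$ is tight, it vanishes to order at least $k(k-1)$ on each wall. Hence
\[
\binom n2k(k-1)\le m(m-1)\le\frac{nk}{2}\Big(\frac{nk}2-1\Big),
\]
which simplifies to $(n-2)(k-2)\le0$. So $k=2$, $k'=1$ and $m=n$.

Let $\bar x$ be the barycenter of $x$. The roots of $P$ sum to zero, which gives $\xi=c(u-\bar x)$. Thus $P$ agrees on $D$ with $\prod_i\big(t-c(x_i-\bar x)\big)$. The coefficients of the difference are symmetric polynomials of degree at most $n$ that vanish on $D$. They are divisible by $\Delta$, and so are zero. Therefore $h(x)=\{c(x_i-\bar x)\}$, an affine twist of the identity.
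\end{proof}

\end{document}
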